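\documentclass{article}

\usepackage{amsmath,amsfonts,latexsym}

\def\E{\mathop{\hbox{\sf E}}\nolimits}
\def\P{\mathop{\hbox{\sf P}}\nolimits}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\eps{\varepsilon}
\def\av#1#2{\langle #1\rangle_{#2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\proof{\par\noindent{\bf Proof.\ }}
\def\eop{\hfill$\Box$\vskip 3mm}

\begin{document}

\title{Invariant circle packings of unimodular triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which unimodular random triangulations have an isometry-invariant
circle packing in $\R^2$, a problem that goes back to \cite{BT} and \cite{Kh}.
The criterion is combinatorial: the mean degree is six, and a two-dimensional
isoperimetric inequality holds for some square-integrable weight on the vertices.
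In particular, a stationary triangulation with square-integrable edge lengths
has an invariant packing, and an example shows that no lower moment suffices.
\end{abstract}

\section{The problem}

Let $G=(V,E)$ be a \emph{triangulation}, that is, the graph of a simplicial complex
homeomorphic to the plane. The degrees may be unbounded.
A \emph{circle packing} of $G$ is a family of closed discs $D_v$, $v\in V$,
with disjoint interiors, in which $D_u$ touches $D_v$ exactly when $uv\in E$.
We write $z_v$ for the center of $D_v$ and $r_v$ for its radius.
We call $G$ \emph{parabolic} if it has a packing in which the straight triangles
spanned by the faces form a locally finite tiling of $\R^2$.
By Schramm's rigidity theorem \cite{Sch}, every packing of $G$ is then obtained
from this one by M\"obius maps and reflections. So the packings whose centers
do not accumulate in $\R^2$ are all similar to each other.

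Throughout, $(G,o)$ is a random rooted triangulation. It is \emph{unimodular} \cite{AL},
meaning that the mass transport principle
\[ \E\sum_v F(G,o,v)=\E\sum_v F(G,v,o) \]
holds for all measurable isomorphism-invariant $F\ge0$. It is also \emph{ergodic}:
events that do not depend on the root have probability $0$ or $1$.
By \cite[Theorem~1.1]{AHNR} we have $\E\deg(o)\ge6$, and $G$ is a.s.\ parabolic
if and only if equality holds.
An \emph{invariant packing} of $G$ is a random packing whose law is invariant
under the isometries of $\R^2$, whose centers have finite intensity,
and whose tangency graph has the law of $(G,o)$ under the Palm measure.

Benjamini and Tim\'ar \cite[Question~4.1]{BT} asked whether every amenable unimodular
planar graph has an invariant packing. Khezeli \cite{Kh} gave parabolic
triangulations of bounded degree that have none, and asked for criteria of existence
(in the weaker, point-stationary sense; see Section~3).
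This leaves the following problem:
{\em which unimodular triangulations have an invariant circle packing in $\R^2$?}

To state the answer, call $\omega:V\to[0,\infty)$ a \emph{weight} if the marked graph
$(G,\omega,o)$ is unimodular. Extra randomness is allowed.
A weight is \emph{square-integrable} if $\E\omega(o)^2<\infty$.
For a finite set $K\subset V$, let $\partial K$ be the set of vertices of $K$ that have a
neighbor outside $K$. The \emph{perimeter} $p_\omega(K)$ is the sum of $\omega$ over
$\partial K$ with its two largest terms omitted. Put
\[ h(\omega)=\liminf_{|K|\to\infty}\frac{p_\omega(K)}{\sqrt{|K|}}, \]
where $K$ runs over the finite connected sets containing $o$.
We shall prove that $G$ has an invariant packing if and only if $\E\deg(o)=6$ and
$h(\omega)>0$ for some square-integrable weight (Theorem~\ref{thm}).
For bounded degrees the two terms need not be omitted.

Note: packings in the hyperbolic plane, where there is no scale to choose, are treated
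in \cite{BT}. In \cite{Kh} the Euclidean problem is related to the empirical distribution
of the radii in packings of finite approximations of $G$; our criterion does not refer to
any packing. For the large-scale shape of random packings see \cite{IM}, \cite{HY} and the
references there. Square-integrable weights were used as discrete conformal metrics by
Lee \cite{Lee}, in connection with volume growth.

\section{Construction of an invariant packing}

Suppose that $G$ is parabolic, and let $\omega$ be a square-integrable weight.
Let $P$ be a packing of $G$ as in the definition of parabolicity, with $z_o=0$ and $r_o=1$.
Its similarity class is a measurable function of $G$ \cite[Section~3.4]{AHNR}.
Each disc lies in the union of the triangles at its center, so a bounded set meets
finitely many discs. The rest of the plane consists of \emph{interstices}, each bounded by three
mutually tangent discs.

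The task is to rescale $P$ without referring to the root.
As in \cite{Kr}, we work in a picture that is only defined up to affine maps, and
use only operations that commute with these maps.
Our tool is the random \emph{dyadic system} $\D$ of Gwynne, Miller and Sheffield \cite{GMS},
from whom we also take the idea of averaging over maximal squares of bounded mass.
It is a nested family of square grids, one at each dyadic scale,
whose law is invariant under all similarities (see Appendix~II).
We sample it independently of $(G,\omega,P)$. The dyadic squares containing $0$ are
\[ \dots\subset S_{-1}\subset S_0\subset S_1\subset\dots, \]
where $S_k$ has side between $2^k$ and $2^{k+1}$.
Almost surely they exhaust the plane, and no center lies on a grid line.

For a dyadic square $S$, let $\ell(S)$ be its side, $V(S)=\{v:z_v\in S\}$ and
$n(S)=|V(S)|$. We only consider squares with $n(S)\ge1$, and we write $\av fS$ for the average
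of a function $f$ over $V(S)$. The \emph{normalized radius} of $v\in V(S)$ is
\[ x_S(v)=\sqrt{n(S)}\;\frac{\min(r_v,\ell(S))}{\ell(S)}. \]
The discs with centers $z_v$ and radii $\min(r_v,\ell(S))$, $v\in V(S)$, have disjoint
interiors and lie in a square of side $3\ell(S)$. Hence
\begin{equation}\label{area}
\av{x_S^2}S\le 9/\pi<3 .
\end{equation}

Call an object \emph{covariant} if it is obtained from $(G,\omega,P,\D)$ by a measurable rule
that ignores the root and commutes with graph isomorphisms and with similarities
applied to $P$ and $\D$ together. If $F(u,v)\ge0$ is covariant, then its mean over $\D$
does not depend on the choice of $P$. That mean is thus a function of $(G,\omega,u,v)$, and so
the mass transport principle applies to $F$.

Given a covariant property of squares and an integer $m\ge1$, let $\F_m$ consist of the
maximal dyadic squares among those that have the property and satisfy $n(S)\le m$.
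Since $n(S_k)\to\infty$, each square with the property and with $n(S)\le m$ lies in a maximal one.
The members of $\F_m$ have disjoint interiors. Let $S^{(m)}$ be the member that contains $0$,
and let $A_m$ be the event that there is one.
If $f\ge0$ is a covariant function on $V$, let each vertex $u$ lying in a square $S\in\F_m$
share the mass $f(u)$ equally among $V(S)$. This gives
\begin{equation}\label{avg}
\E\big[f(o);\,A_m\big]=\E\big[\av f{S^{(m)}};\,A_m\big].
\end{equation}

\begin{lemma}\label{max}
For every covariant $f\ge0$ and every $a>0$,
\[ \P\{\av f{S_k}>a\mbox{ for some }k\}\le \E f(o)/a. \]
Moreover, $\liminf_{k\to\infty}4^{-k}n(S_k)<\infty$ a.s.
\end{lemma}
\proof
For the property $\av fS>a$, identity (\ref{avg}) gives $a\P(A_m)\le\E f(o)$.
The events $A_m$ increase to the event in the first claim.

For the second claim take the property that always holds. Then $S^{(m)}$ is the largest
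$S_k$ with $n(S_k)\le m$, and its index tends to infinity with $m$.
By (\ref{area}) and (\ref{avg}), $\E x_{S^{(m)}}(o)^2\le3$.
By Fatou's lemma, $\liminf_m x_{S^{(m)}}(o)<\infty$ a.s.
It remains to note that $x_{S_k}(o)^2=n(S_k)/\ell(S_k)^2$ for $k\ge0$, because $r_o=1$.
\eop

Fix an integer $j\ge5$; the value $5$ will do, except in the remark on bounded degrees below.
Put $L=5^{j4^{j-1}}$. The square $S_{k+j}$ consists of $4^j$ squares of the size of $S_k$.
Call $k$ \emph{central} if $S_k$ is one of the four in the middle. Call $k$ \emph{good} if it is
central and $n(S_{k+j})\le L\,n(S_k)$.

\begin{lemma}\label{good}
Almost surely there are infinitely many good $k\ge0$.
\end{lemma}
\proof
The indices $0,j,2j,\dots$ are central independently, each with probability $4^{1-j}$.
Suppose that only finitely many of them are good. As $n(S_k)$ is nondecreasing,
the strong law of large numbers gives
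\[ \liminf_{k\to\infty} n(S_k)^{1/k}\ge L^{4^{1-j}/j}=5. \]
By Lemma~\ref{max} this has probability zero.
\eop

Call a square \emph{$c$-thick} if $\av{x_S}S\ge c$. In view of (\ref{area}), this says that a
definite proportion of its discs have radius of order $\ell(S)/\sqrt{n(S)}$.
The isoperimetric inequality is used only in the next lemma. Its proof is a
length--area argument, of the kind familiar from \cite{RS,HS}.

\begin{lemma}\label{thick}
Suppose that $\P\{h(\omega)>0\}>0$. Then there is a constant $c>0$ such that, with positive
probability, $S_k$ is $c$-thick for infinitely many $k\ge0$.
\end{lemma}
\proof
Choose $h_0,q>0$ with $\P\{h(\omega)>h_0\}\ge2q$. Put $\eps=2^{-j-3}h_0/\sqrt L$, and
choose $M>0$ with $\E[\omega(o)^2;\,\omega(o)>M]\le q\eps^2$.
By Lemma~\ref{max}, with probability at least $q$ we have both $h(\omega)>h_0$ and
\begin{equation}\label{tail}
\av{\omega^2\,1_{\{\omega>M\}}}{S_k}\le\eps^2\qquad\mbox{for all }k.
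\end{equation}
We work on this event. Let $k$ be large and good, and write
$\ell=\ell(S_k)$, $S=S_{k+j}$ and $n=n(S)$.
For $0\le t\le\ell$, let $Q_t$ be the closed square of side $\ell+2t$ concentric with $S_k$
and parallel to it. Put
\[ K_t=\{v: D_v\cap Q_t\ne\emptyset\}. \]

The set $K_t$ is finite and contains $V(S_k)$, hence $o$. It is also connected. Indeed, join
two of its discs by a segment in $Q_t$. Two discs met consecutively along the segment
either touch or bound a common interstice, so their vertices are adjacent.
Since $|K_t|\ge n(S_k)\ge n/L$ and $k$ is large,
\begin{equation}\label{lower}
p_\omega(K_t)\ge h_0\sqrt{n/L}\qquad\mbox{for all }t\in[0,\ell].
\end{equation}

If $D_v$ lies in the interior of $Q_t$, then all neighbors of $v$ belong to $K_t$.
So every $v\in\partial K_t$ has its disc meeting the boundary of $Q_t$.

Next, at most two discs of radius at least $14\ell$ meet $Q_\ell$.
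Otherwise, shrinking them, we get three discs of radius exactly $14\ell$ that have disjoint
interiors and meet $Q_\ell$. Their centers are at mutual distances at least $28\ell$ and lie
in a disc of radius $R=(14+3/\sqrt2)\ell$. But among any three points of such a disc, two are at
distance at most $\sqrt3R<28\ell$.
Every other disc meeting $Q_\ell$ has its center in $S$, because $k$ is central and so
$S$ extends at least $15\ell$ beyond $S_k$ on each side.
As the perimeter omits the two largest terms, we conclude that
\begin{equation}\label{upper}
p_\omega(K_t)\le\sum_{v\in V(S)}\omega(v)\,1\{D_v\mbox{ meets the boundary of }Q_t\}.
\end{equation}

The set of $t\in[0,\ell]$ for which $D_v$ meets the boundary of $Q_t$ has length at most
\[ \min(2r_v,\ell)\le2\min(r_v,\ell(S))=2^{j+1}\ell\,x_S(v)/\sqrt n. \]
Combining (\ref{lower}) with (\ref{upper}) and integrating over $t$, we get
\[ \ell\,h_0\sqrt{n/L}\le2^{j+1}\ell\sqrt n\,\av{\omega x_S}S, \]
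that is, $\av{\omega x_S}S\ge4\eps$.
By (\ref{area}), (\ref{tail}) and the Cauchy--Schwarz inequality, the vertices with $\omega>M$
contribute at most $\sqrt3\,\eps$ to this average. Hence $\av{x_S}S\ge2\eps/M$.
By Lemma~\ref{good}, the claim holds with $c=2\eps/M$.
\eop

\noindent{\bf Remark.}
If the degrees are bounded, Lemma~\ref{thick} remains true when $p_\omega(K)$ is replaced by
the full sum $\sum_{v\in\partial K}\omega(v)$ in the definition of $h$.
Indeed, by the Ring Lemma \cite{RS}, the ratios of adjacent radii lie in a compact subset of
$(0,\infty)$. So there is a constant $C$ such that, for every $v$, the triangles at $z_v$ cover the
disc with center $z_v$ and radius $(1+1/C)r_v$. For $v\ne o$ this gives
$r_v\le C\,{\rm dist}(z_o,D_v)$, which is less than $5C\ell$ if $D_v$ meets $Q_\ell$.
If $j$ is chosen with $2^{j-1}\ge5C+2$, all discs meeting $Q_\ell$ are therefore centered in $S$,
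and (\ref{upper}) holds for the full sum.
\vskip 3mm

\begin{lemma}\label{scale}
If the conclusion of Lemma~\ref{thick} holds, there is a measurable function $\rho(v)=\rho(G,v)$ such that
$\E\rho(o)^2\le3$ and, a.s., $\rho(v)/r_v$ is positive and does not depend on $v$.
\end{lemma}
\proof
Let $A$ be the event that $S_k$ is $c$-thick for infinitely many $k\ge0$, so that $\P(A)>0$.
This event is covariant, since any two increasing chains of dyadic squares eventually coincide.
Form the families $\F_m$ for the property of being $c$-thick. Put $X_m(v)=x_S(v)$ if $A$ occurs
and $z_v\in S\in\F_m$, and put $X_m(v)=0$ in all other cases.
On $A$, the square $S^{(m)}$ exists for large $m$ and increases to the whole plane.
So (\ref{area}) and (\ref{avg}) give
\[ \E X_m(o)^2\le3,\qquad \E X_m(o)\ge c\,\P(A\cap A_m)\longrightarrow c\,\P(A). \]
On $A$, any given center $z_v$ lies in $S^{(m)}$ for all large $m$, and the side of this
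square eventually exceeds $r_v$ and $r_o$. Therefore, for every $v$,
\begin{equation}\label{ratio}
X_m(v)/r_v=X_m(o)/r_o\qquad\mbox{for all large }m.
\end{equation}
Off $A$ this is trivially true.

Pass to a subsequence along which $X_m(o)$ converges weakly in $L^2$.
By Mazur's lemma there are finite convex combinations $Y_i$ of the functions $X_m$, $m\ge i$,
in this subsequence, with deterministic coefficients, such that $Y_i(o)$ converges in $L^2$ and a.s.
Put $Y(v)=\limsup_iY_i(v)$. This function is covariant, and
\[ \E Y(o)^2\le3,\qquad \E Y(o)\ge c\,\P(A)>0. \]
By (\ref{ratio}), $Y(v)/r_v$ does not depend on $v$.

Let $\rho(v)$ be the mean of $Y(v)$ over $\D$. Thickness does not involve $\omega$, so $\rho(v)$ is a
function of $(G,v)$ alone. It is proportional to $r_v$, and $\E\rho(o)^2\le3$ by Jensen's inequality.
The event $\rho(o)>0$ has positive probability and does not depend on the root.
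By ergodicity it has probability one.
\eop

A choice of scale is not in general enough to produce an invariant packing \cite{Kh}.
With a second moment, it is.

\begin{lemma}\label{palm}
Let $\rho$ be a positive square-integrable weight proportional to the radii.
Then $G$ has an invariant packing with radii $\rho$.
\end{lemma}
\proof
Rescale $P$ so that $r_v=\rho(v)$, and apply an independent uniform element of the orthogonal
group $O(2)$. The mass transport principle now holds for all translation-invariant functions of $(P,u,v)$.
Let $a_v$ be one third of the indicator function of the union of the triangles at $z_v$.
Then $\sum_va_v=1$ almost everywhere in $\R^2$.

We claim that $\alpha=\E\int a_o(x)\,dx$ is finite.
A triangle whose three discs have radii $r\ge r'\ge r''$ has area
$\frac12(r+r')(r+r'')\sin\theta\le2r^2\theta$, where $\theta$ is its angle at the center of the first disc.
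So the triangles in which $v$ has a largest radius have total area at most $4\pi\rho(v)^2$.
Let each vertex send a third of the area of each of its triangles to the vertices of largest radius in
that triangle, shared equally. This gives $\alpha\le4\pi\E\rho(o)^2<\infty$.

The rest is the usual inversion of a Palm measure. Define a probability law ${\sf Q}$ on packings by
\[ \E_{\sf Q}\Phi=\frac1\alpha\,\E\int a_o(x)\,\Phi(P-x)\,dx. \]
For measurable $g\ge0$, apply the mass transport principle to
$F(u,v)=\int a_u(x)\,g(z_v-x,P-z_v)\,dx$. We obtain
\[ \E_{\sf Q}\sum_vg(z_v,P-z_v)=\frac1\alpha\,\E\int\sum_va_v(x)\,g(-x,P)\,dx
   =\frac1\alpha\int\E g(x,P)\,dx. \]
This identity says that ${\sf Q}$ is translation-invariant with intensity $1/\alpha$, and that its Palm
measure is the law of $P$. Invariance under $O(2)$ is inherited from $P$.
\eop

We turn to the converse, which we prove for more general pictures than packings.
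From here on $G$ is no longer assumed to be parabolic.
A \emph{drawing} of $G$ is a homeomorphism of its complex onto $\R^2$; the image of $v$ is again
denoted by $z_v$. A \emph{cover} of the drawing is a function $\omega:V\to[0,\infty)$ such that
each drawn edge $uv$ lies in the union of the closed discs $B(z_u,\omega(u))$ and $B(z_v,\omega(v))$.
We say that $G$ has an \emph{invariant drawing with a square-integrable cover} if there is a
translation-invariant random drawing with a cover, whose vertices have finite intensity, such that
under the Palm measure the rooted graph has the law of $(G,o)$ and $\E\omega(o)^2<\infty$.
The cover is then a weight, by the mass transport principle for Palm measures \cite{AL}.

\begin{lemma}\label{converse}
If $G$ has an invariant drawing with a square-integrable cover $\omega$, then $\E\deg(o)=6$ and
$h(\omega)>0$ a.s.
\end{lemma}
\proof
Cut the plane by an independent, uniformly shifted square grid of mesh $s$.
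The vertices in one cell span a finite simple planar graph, whose average degree is less than $6$.
By mass transport, the expected number of neighbors of $o$ in its own cell is at most $6$.
Letting $s\to\infty$ gives $\E\deg(o)\le6$, hence equality.

By the ergodic theorem for random measures \cite[Section~12.2]{DVJ}, both
\[ T^{-2}\,\#\{v:|z_v|\le T\}\qquad\mbox{and}\qquad T^{-2}\sum_{|z_v|\le T}\omega(v)^2 \]
converge a.s.\ to finite limits as $T\to\infty$. This event is translation-invariant, so it is also
almost sure under the Palm measure. Convergence of the second expression implies
\begin{equation}\label{small}
\max\{\omega(v):|z_v|\le T\}=o(T).
\end{equation}

Let $K\ni o$ be finite and connected. Let $U$ be the union of the drawn vertices, edges and
triangles all of whose vertices are in $K$, and let $T$ be its diameter.
The set $U$ is compact and connected, and it contains $z_o=0$.
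If $v\in K\setminus\partial K$, then $U$ contains all triangles at $v$. So every boundary point of $U$
is a vertex of $\partial K$ or lies on an edge with both ends in $\partial K$.
The boundary of $U$ is therefore covered by the discs $B(z_v,\omega(v))$, $v\in\partial K$.
Project $U$ onto a line parallel to a diameter. The image is an interval of length $T$,
and it is also the image of the boundary of $U$. Hence
\[ T\le2\sum_{v\in\partial K}\omega(v). \]
All vertices of $K$ are within distance $T$ of the origin, so $T\to\infty$ as $|K|\to\infty$.
Now (\ref{small}) gives $p_\omega(K)\ge T/2-o(T)$, while $|K|=O(T^2)$, both uniformly in $K$.
Thus $h(\omega)>0$.
\eop

Together these lemmas give the criterion.

\begin{theorem}\label{thm}
For an ergodic unimodular triangulation $(G,o)$ the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has an invariant circle packing in $\R^2$.
\item[(b)] $\E\deg(o)=6$, and $h(\omega)>0$ a.s.\ for some square-integrable weight $\omega$.
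\item[(c)] $G$ has an invariant drawing with a square-integrable cover.
\end{itemize}
When they hold, the radii in (a) and the weight in (b) can be taken to be one and the same
function of $(G,v)$. If the degrees are bounded, then (b) is equivalent to the same condition with
the full sum $\sum_{v\in\partial K}\omega(v)$ in place of $p_\omega(K)$.
\end{theorem}
\proof
Assume (a). The first paragraph of the proof of Lemma~\ref{converse} uses only the positions of the
vertices, so $G$ is parabolic. The centers do not accumulate, so by rigidity the straight triangles
of the packing form a drawing of $G$. The radii are a cover of it. Since the discs have disjoint interiors,
$\lambda\pi\E r_o^2\le1$, where $\lambda>0$ is the intensity. This proves (c).

Lemma~\ref{converse} shows that (c) implies (b).
Lemmas~\ref{thick}, \ref{scale} and~\ref{palm} show that (b) implies (a), with the radii $\rho(G,v)$.
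For these radii $h(\rho)>0$ a.s., again by Lemma~\ref{converse}.
The last assertion follows from the remark after Lemma~\ref{thick}.
\eop

\begin{corollary}\label{cor}
An ergodic unimodular triangulation $(G,o)$ has an invariant circle packing in each of the following cases.
\begin{itemize}
\item[(i)] It is the Palm version of a stationary triangulation of $\R^2$ of finite intensity,
and the largest diameter of an edge at $o$ has a finite second moment.
\item[(ii)] $\E\deg(o)=6$, and a.s.\ $\inf|\partial K|/\sqrt{|K|}>0$, where $K$ runs over the
finite connected sets containing $o$.
\item[(iii)] It has bounded degrees, and it is jointly unimodular with an ergodic bounded degree
triangulation $G'$ on the same vertex set, where $G'$ has an invariant packing and the two graph
distances agree up to a constant factor.
\end{itemize}
\end{corollary}
\proof
In case (i) the largest diameter of an edge at $v$ is a cover. In case (ii) take $\omega\equiv1$.

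In case (iii), $G$ is parabolic. Indeed, for bounded degrees parabolicity is equivalent to recurrence
\cite{HS}, and recurrence passes from $G'$ to $G$. Let $d'$ be the distance in $G'$, let $b$ be an integer
bounding the ratios of the two distances, and let $\rho'$ be the radii given by the theorem for $G'$.
Put $R=b^2(b+1)+1$ and
\[ \omega(v)=\sum_{u:\,d'(u,v)\le R}\rho'(u). \]
This is a square-integrable weight, by mass transport and the bound on the degrees.
If $K\ni o$ is connected in $G$, then $K'=\{u:d'(u,K)\le b\}$ is connected in $G'$.
Let $u$ belong to the $G'$-boundary of $K'$. It has a $G'$-neighbor $w$ with $d'(w,K)=b+1$.
A shortest $G$-path from $K$ to $w$ has length at most $b(b+1)$ and passes through $\partial K$,
so $d'(u,\partial K)\le R$. Therefore $\sum_{v\in\partial K}\omega(v)$ is at least the
$\rho'$-perimeter of $K'$ in $G'$. Since $|K'|\ge|K|$, the bounded degree form of (b) holds for $G$.
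\eop

Case (i) includes the Delaunay triangulation of a planar Poisson process. An edge of length at least
$t$ at the origin forces an empty disc of diameter $t$ with the origin on its boundary,
and this has probability at most $Ce^{-ct^2}$.
Appendix~I shows that the second moment in (i) cannot be replaced by any lower moment.

\section{Further questions}

{\em Point-stationary packings.}
Khezeli \cite{Kh} also considers packings with a disc at the origin that merely satisfy the
mass transport principle. By Lemma~\ref{palm}, a parabolic triangulation has such a packing with
square-integrable radii exactly when it satisfies the conditions of Theorem~\ref{thm}.
Our argument says nothing about radii with an infinite second moment.
Is there a combinatorial criterion in that case?

{\em The two omitted terms.}
They account for discs much larger than the square under inspection, which can occur only when the
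degrees are unbounded. Under what moment condition on $\deg(o)$ can the full sum be used?

{\em Other planar graphs.}
For graphs with non-triangular faces the packing is no longer rigid, and Theorem~\ref{thm} does not apply directly.
Which unimodular one-ended trees have an invariant packing?

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons.
Processes on unimodular random networks.
{\em Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{AHNR} O.~Angel, T.~Hutchcroft, A.~Nachmias and G.~Ray.
Unimodular hyperbolic triangulations: circle packing and random walk.
{\em Invent. Math.} 206 (2016), 229--268.

\bibitem{BT} I.~Benjamini and \'A.~Tim\'ar.
Invariant embeddings of unimodular random planar graphs.
{\em Electron. J. Probab.} 26 (2021), no.~99, 1--18.

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones.
{\em An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed. Springer, 2008.

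\bibitem{GMS} E.~Gwynne, J.~Miller and S.~Sheffield.
An invariance principle for ergodic scale-free random environments.
{\em Acta Math.} 228 (2022), 303--384.

\bibitem{HS} Z.-X.~He and O.~Schramm.
Hyperbolic and parabolic packings.
{\em Discrete Comput. Geom.} 14 (1995), 123--149.

\bibitem{HY} N.~Holden and P.~Yu.
The circle packing and Riemann uniformization embedding of tree-weighted planar maps converge to
Liouville quantum gravity. arXiv:2610.10505.

\bibitem{IM} O.~Ivrii and V.~Markovi\'c.
Homogenization of random quasiconformal mappings and random Delauney triangulations.
arXiv:1905.07932.

\bibitem{Kh} A.~Khezeli.
Counter examples to invariant circle packing.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 1981--1997.

\bibitem{Kr} M.~Krikun.
Connected allocation to Poisson points in $\R^2$.
arXiv:math/0701611.

\bibitem{Lee} J.~R.~Lee.
Conformal growth rates and spectral geometry on distributional limits of graphs.
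arXiv:1701.01598.

\bibitem{RS} B.~Rodin and D.~Sullivan.
The convergence of circle packings to the Riemann mapping.
{\em J. Differential Geom.} 26 (1987), 349--360.

\bibitem{Sch} O.~Schramm.
Rigidity of infinite (circle) packings.
{\em J. Amer. Math. Soc.} 4 (1991), 127--149.

\end{thebibliography}

\section*{Appendix I: The second moment is needed}

We describe a stationary straight-line triangulation of bounded degree whose edge lengths have finite
moments of all orders $p<2$, and which has no invariant packing.

Put $s_n=2^{n+2}-3$, so that $s_{n+1}=2s_n+3$. A \emph{$0$-block} is a unit square cut by a diagonal.
An \emph{$(n+1)$-block} is a square of side $s_{n+1}$ containing four $n$-blocks, at distance $1$ from
their neighbors and from the outer boundary. The remaining polygon with four holes is
triangulated in a fixed way by straight segments, without new vertices.
The corners of $n$-blocks are the vertices of \emph{level} $n$.
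Each vertex lies on at most two of these polygons, and each polygon has $20$ vertices,
so the degrees are bounded.

Place the origin uniformly in an $N$-block and let $N\to\infty$.
The fraction of the area covered by $n$-blocks tends to $(s_n/2^{n+2})^2$, which tends to $1$ with $n$.
So the limit is a stationary triangulation of the whole plane, of finite intensity.
Under its Palm measure the root has level $n$ with probability $3\cdot4^{-n-1}$, and each block
containing the root has an independent uniform position in the next one.
Kolmogorov's zero--one law gives ergodicity.
The edges at a vertex of level $n$ have length at most $\sqrt2\,s_{n+1}$, so all moments of order $p<2$
are finite.

Let $\omega$ be any square-integrable function of $(G,v)$. For $n$ at least the level of $o$, let $K_n$ be
the vertex set of the $n$-block containing $o$. It is connected, and $\partial K_n$ consists of its four corners.
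Let each vertex $v$ of level $n$ share the mass $\omega(v)^2$ equally among the vertices of its $n$-block.
With the Cauchy--Schwarz inequality, this gives
\[ \E\Big[\frac{p_\omega(K_n)^2}{|K_n|};\ {\rm level}(o)\le n\Big]
   \le4\,\E\big[\omega(o)^2;\ {\rm level}(o)=n\big]. \]
The right side is summable in $n$, so $h(\omega)=0$ a.s.
By Theorem~\ref{thm} there is no invariant packing.

\section*{Appendix II: The random dyadic system}

{\em (This is the construction of \cite{GMS}, with a random rotation added.)}

Let $\tau$ be uniform in $[0,1)$. Let $\Gamma_0$ be a square grid of mesh $2^\tau$, with an independent
uniform direction and a uniform shift. The other grids are defined inductively.
\begin{itemize}
\item[a)] For $k\le0$, the grid $\Gamma_{k-1}$ is obtained by cutting each square of $\Gamma_k$ into four.
\item[b)] For $k\ge0$, the grid $\Gamma_{k+1}$ is chosen uniformly, independently of the earlier choices,
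among the four grids of twice the mesh whose subdivision is $\Gamma_k$.
\end{itemize}
The system $\D$ is the collection of the squares of all these grids, without the indices.

Given $\tau$ and the direction, each $\Gamma_k$ is uniformly shifted and determines all the finer grids.
So the law of $\D$ is translation-invariant, and a fixed point a.s.\ lies on no grid line.
The uniform direction gives invariance under rotations and reflections.
A dilation by $2^t$ replaces $\tau$ by $\tau+t$ modulo $1$ and shifts the indices, so it too preserves the law.

Finally, for $k\ge0$ the positions of $S_k$ within $S_{k+1}$ are independent and uniform.
In particular, a.s.\ $S_k$ is one of the four middle squares of $S_{k+2}$ for infinitely many $k$,
so the squares $S_k$ exhaust the plane.

\end{document}
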